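\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RP}{\mathbb{R}^{+}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\db}{\mathcal{D}b}
\newcommand{\CW}{\mathcal{C}^{\infty,\mathrm{w}}}
\newcommand{\wtens}{\overset{\mathrm{w}}{\otimes}}
\newcommand{\con}{\mathrm{Con}}
\newcommand{\Dc}{D^b_{\mathrm{con}}}
\newcommand{\Ho}{\mathrm{Hom}}
\newcommand{\ho}{\mathcal{H}\mathit{om}}
\newcommand{\rh}{R\mathcal{H}\mathit{om}}
\newcommand{\tho}{T\mathcal{H}\mathit{om}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iso}{\stackrel{\sim}{\to}}
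\newenvironment{proof}{\par\noindent\textbf{Proof.}\ }{\nopagebreak\hfill$\Box$\par\medskip}

\newtheorem{teo}{Theorem}[subsection]
\newtheorem{df}[teo]{Definition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{oss}[teo]{Remark}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}

\title{\bf POINCAR\'E LEMMA AND LAPLACE TRANSFORM OF CONIC SUBANALYTIC SHEAVES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a complex vector space $E$ of dimension $n$, the conic subanalytic sheaves
of tempered and of Whitney holomorphic functions satisfy
$\OO^{t\wedge}_{E_{\RP}}[n]\simeq\OO^t_{E^*_{\RP}}$ and
$\OO^{\w\wedge}_{E_{\RP}}[n]\simeq\OO^{\w}_{E^*_{\RP}}$, linearly over the Weyl
algebra. Prelli deduced this from the Laplace isomorphisms of Kashiwara and
Schapira. We give a short proof which does not use them. The exponential kernel
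is handled by the radial homotopy of the Poincar\'e lemma, and the
Cauchy-Riemann system by Fourier inversion and Borel's lemma.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The Laplace transform takes tempered distributions supported by a convex cone
to holomorphic functions of polynomial growth on the interior of the polar cone.
Kashiwara and Schapira \cite{KS97} found what becomes of this for arbitrary
subanalytic cones: polarity is replaced by the Fourier-Sato transform
$\wedge$, and the spaces of functions by temperate or formal cohomology.
Prelli \cite{Pr11} assembled these cohomologies into two conic subanalytic
sheaves and obtained, for a complex vector space $E$ of dimension $n$,
isomorphisms
\[
\OO^{t\wedge}_{E_{\RP}}[n]\simeq\OO^t_{E^*_{\RP}},\qquad
\OO^{\w\wedge}_{E_{\RP}}[n]\simeq\OO^{\w}_{E^*_{\RP}}
\]
in the derived category of sheaves of modules over the Weyl algebra. He builds
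the morphisms by operations on $\D$-modules over projective compactifications.
Their invertibility comes from Theorem 5.2.1 of \cite{KS97}, which is an
application of a general theory of kernels $\exp\varphi$ with $\varphi$
meromorphic.

There are two other approaches in the tempered case. Berni \cite{Be01} gave an
elementary proof for the underlying ordinary conic sheaf. The subanalytic
statement is finer, because only finite coverings of cones are allowed and
convex cones no longer form a basis. Kashiwara and Schapira \cite{KS16} proved
a generalization to enhanced ind-sheaves by the methods of the irregular
Riemann-Hilbert correspondence. See \cite{DA14,Du19} for Paley-Wiener theorems
derived from these results.

Our aim is a direct proof of both isomorphisms. It starts from the fact that a
cone $U\subset E^*$, however complicated, is a union of rays. Integration
along the rays shows that multiplication by $e^{\pm\langle z,\zeta\rangle}$ is
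a quasi-isomorphism between two relative de Rham complexes of Schwartz
functions: a twisted one on $E\times U$, and an untwisted one on the part of
$E\times U$ where the exponential has modulus at most $1$. The second complex
computes a Fourier-Sato transform. In the first one, the Cauchy-Riemann system
in $z$ is solved by an ordinary Fourier transform. Neither step depends on the
shape of $U$, and the same two steps serve for tempered and for Whitney
functions.

We take for granted the classical Fourier-Sato transform \cite{KS90}, the
general formalism of subanalytic sheaves \cite{KS01,Pr08}, and the Whitney and
temperate functors on \emph{real} manifolds with their direct image theorem
\cite{Ka84,KS96}. None of these involves an exponential kernel or the operator
$\overline\partial$. No result of \cite{KS97} or \cite{Pr11} is used, and no
theorem on holonomic $\D$-modules.

Several ideas come from earlier work. Multiplying by the exponential where it
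is bounded is the way the morphisms of \cite{KS97,Pr11} are made. Checking
that a Poincar\'e homotopy respects growth conditions is a familiar device,
used without exponential weights in \cite{Pr15,AC21}. Step (ii) of Proposition
\ref{CR} is a form of the usual computation of the Fourier transform of the
Weyl algebra \cite{Ma88}.

The paper has two parts. Section 1 is formal. It fixes the language and shows
that the Fourier-Sato transform of a sheaf placed in a single degree can be
recognized from cohomology groups alone. Section 2 contains the two analytic
steps, Propositions \ref{exp} and \ref{CR}, and ends with the theorem.

\section{Conic sheaves}

Sheaves are sheaves of $\CC$-vector spaces and $D'=\rh(\cdot,\CC)$. The symbol
$\Ho$ refers to the derived category of such sheaves; if an algebra acts on the
second argument, it acts on $\Ho$. In a real vector space $V$, a \emph{cone}
will be an open subanalytic $\RP$-invariant subset.

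\subsection{Review on conic constructible sheaves}

Write $\con(V)$ for the abelian category of conic $\R$-constructible sheaves,
and $\Dc(V)$ for the full subcategory of $D^b(\CC_V)$ of objects with
cohomology in $\con(V)$. We recall some standard consequences of the
triangulation theorem \cite[Chapter VIII]{KS90}.

A subanalytic triangulation of the unit sphere divides $V$ into $\{0\}$ and
finitely many conic cells. It can be chosen so that finitely many given objects
of $\con(V)$ are constant on the cells. Call \emph{star} either $V$ or the cone
generated by the open star of a simplex. For a sheaf constant on the cells, the
cohomology of a star is the stalk on the corresponding cell. These sheaves are
therefore the representations of a finite ordered set, and the $\CC_U$, with
$U$ a star, are projective generators.

Hence $D^b(\con(V))\simeq\Dc(V)$, and every bounded complex $G$ in $\con(V)$ has
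a \emph{star resolution}: a quasi-isomorphism $G_1\to G$, where $G_1$ is a
bounded complex of finite sums of sheaves $\CC_U$, with $U$ a star. Two stars of
one triangulation have empty or contractible intersection, so that
$D'\CC_U\simeq\CC_{\overline U}$. For a star resolution this gives
\begin{equation}\label{dualstar}
\ho(G_1,\CC_V)\simeq D'G .
\end{equation}

\subsection{Conic subanalytic sheaves}

Let $V_{sa}$ be the subanalytic site, $V_{sa,\RP}$ the site of cones with finite
coverings, and $\eta:V_{sa}\to V_{sa,\RP}$ the natural morphism. As in
\cite{Pr11}, a sheaf on $V_{sa,\RP}$ is regarded as a sheaf on $V_{sa}$ by means
of the exact functor $\eta^{-1}$.

Since coverings are finite, the $\CC_U$ are finitely presented generators of
the category of sheaves on $V_{sa,\RP}$, and the finitely presented objects are
those of $\con(V)$. So sheaves on $V_{sa,\RP}$ are the ind-objects of $\con(V)$,
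or equivalently the left exact contravariant functors on $\con(V)$ (see
\cite[Chapter 6]{KS01} and \cite{EP} for sites of this kind). As for any category
of ind-objects \cite[\S15.3]{KS06}, resolutions of $G\in\Dc(V)$ by complexes in
$\con(V)$ are cofinal among all its left resolutions. For a bounded complex $H$
on $V_{sa,\RP}$ we thus have
\begin{equation}\label{ext}
\Ho(G,H)\simeq\varinjlim_{G_1\to G}H^0\big(\Ho^\bullet(G_1,H)\big),
\end{equation}
where $G_1$ runs through the star resolutions and $\Ho^\bullet$ is the underived
complex of morphisms. In particular $\Ho(G,\cdot)$ commutes with filtrant
inductive limits of sheaves on $V_{sa,\RP}$. We view $\Dc(V)$ as a full
subcategory of the derived categories of both sites; $\eta^{-1}$ is the
identity on it.

\begin{lem}\label{limits}
Let $(K_i)$ be a filtrant inductive system in $\Dc(V)$ with cohomology in a
fixed finite range of degrees. Let $K_i\to K$ be compatible morphisms in
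$D^b(\CC_{V_{sa}})$ such that $\varinjlim H^kK_i\iso H^kK$ for all $k$. Then
\begin{itemize}
\item[(i)] $\varinjlim\Ho(G,K_i)\iso\Ho(G,K)$ for every $G\in\Dc(V)$,
\item[(ii)] $\eta^{-1}R\eta_*K\iso K$.
\end{itemize}
Moreover $H\iso R\eta_*\eta^{-1}H$ for every $H\in D^b(\CC_{V_{sa,\RP}})$.
\end{lem}

\begin{proof}
(i) By truncation, star resolutions and the five lemma, we may suppose that
$K_i$ and $K$ are sheaves and that $G=\CC_U[-k]$ for a cone $U$. Let $B_r$ be the
open ball of radius $r$. Since $U\cap B_r$ is relatively compact and $K_i$ is
conic,
\[
H^k(U\cap B_r;K)\simeq\varinjlim H^k(U\cap B_r;K_i)\simeq\varinjlim H^k(U;K_i).
\]
For every $k$ this projective system is constant in $r$, so its value is
$H^k(U;K)$ by the Mittag-Leffler argument.

(ii) Let $F=\varinjlim F_i$ be a sheaf on $V_{sa,\RP}$, with $F_i\in\con(V)$.
By (i) and \eqref{ext}, $H^k(U;F)\iso H^k(U;\eta^{-1}F)$ for all cones $U$. That
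is, $F\iso R\eta_*\eta^{-1}F$, and the last assertion follows by truncation. Each
$H^kK$ has the form $\eta^{-1}F$, so (ii) follows by truncation too.
\end{proof}

\subsection{Fourier-Sato transformation}

From now on $E$ is a complex vector space of dimension $n$, with coordinates
$z$ and dual coordinates $\zeta$ on $E^*$. Let $p_1,p_2$ be the projections of
$E\times E^*$ and let $P'=\{\re\langle z,\zeta\rangle\le0\}$. For a
$\CC$-algebra $A$, the Fourier-Sato transform of $F\in D^b(A_{E_{sa,\RP}})$ is
\[
F^\wedge=Rp_{2!!}\big((p_1^{-1}\eta^{-1}F)_{P'}\big)\in D^b(A_{E^*_{sa}}).
\]
Its cohomology sheaves commute with filtrant inductive limits of sheaves, and
on $D^+$ it has the right adjoint $R\eta_*Rp_{1*}\mathrm{R}\Gamma_{P'}p_2^!$.
Both facts are general properties of the operations \cite{Pr08}.

On $\Dc(E)$ this is the classical transform. Indeed, for an $\R$-constructible
$K$ one has $R^kp_{2!!}K\simeq\varinjlim_rR^kp_{2!}(K_{\{|z|<r\}})$, and every
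term is $R^kp_{2!}K$ when $K$ is conic in $z$.

For $\eps=\pm1$ and $G\in\Dc(E^*)$ put
\[
\Phi_\eps G=Rp_{1!}\big((p_2^{-1}G)_{\{\eps\re\langle z,\zeta\rangle\le0\}}\big).
\]
By Theorem 3.7.9 and Proposition 3.7.12 of \cite{KS90}, the functor
$\wedge:\Dc(E)\to\Dc(E^*)$ is an equivalence with inverse $\vee=\Phi_-[2n]$, and
$\Phi_+\circ D'\simeq D'\circ\vee$. Thus, functorially in $G\in\Dc(E)$,
\begin{equation}\label{inversion}
\Phi_-(G^\wedge)\simeq G[-2n],\qquad \Phi_+(D'(G^\wedge))\simeq D'G .
\end{equation}

\begin{prop}\label{criterion}
Let $F$ be a sheaf of $A$-modules on $E_{sa,\RP}$ and let
$H\in D^b(A_{E^*_{sa,\RP}})$. Suppose given $A$-linear isomorphisms
$\Ho(G^\wedge,H)\simeq\Ho(G,F)$, functorial in $G\in\Dc(E)$. Then they induce an
isomorphism $F^\wedge\simeq\eta^{-1}H$ in $D^b(A_{E^*_{sa}})$.
\end{prop}

\begin{proof}
(i) Let $F_1$ be the image of $\eta^{-1}H$ by the right adjoint of $\wedge$. For
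a cone $U\subset E$ we have
\[
H^k(U;F_1)\simeq\Ho(\CC_U^\wedge[-k],\eta^{-1}H)\simeq\Ho(\CC_U^\wedge[-k],H)
\simeq H^k(U;F),
\]
the middle isomorphism being given by Lemma \ref{limits}. These are isomorphisms
of presheaves of $A$-modules. Passing to the associated sheaves, we see that
$F_1$ is concentrated in degree $0$ and that $F\simeq F_1$. By adjunction we get
$u:F^\wedge\to\eta^{-1}H$ in $D^b(A_{E^*_{sa}})$ such that the composite
\[
\Ho(G,F)\xrightarrow{\ \wedge\ }\Ho(G^\wedge,F^\wedge)
\xrightarrow{\ u\ }\Ho(G^\wedge,\eta^{-1}H)
\]
is bijective for all $G\in\Dc(E)$.

(ii) To see that $u$ is invertible, forget the action of $A$ and write
$F=\varinjlim G_i$ with $G_i\in\con(E)$. Lemma \ref{limits} applies to
$K_i=G_i^\wedge$ and $K=F^\wedge$. The first arrow above is therefore the limit
of the bijections $\Ho(G,G_i)\to\Ho(G^\wedge,G_i^\wedge)$, and so the second arrow
is bijective. Every object of $\Dc(E^*)$ is some $G^\wedge$, hence $R\eta_*u$ is
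an isomorphism. By the same lemma $u$ is identified with $\eta^{-1}R\eta_*u$.
\end{proof}

\section{Laplace transform}

\subsection{The Weyl algebra}

Let $D(E)=\CC[z,\partial_z]$ be the Weyl algebra and let
$A(E)=D(E)\otimes D(\overline E)$ be the algebra of differential operators with
coefficients polynomial in $z,\bar z$. We identify $D(E)$ with $D(E^*)$ by
\begin{equation}\label{weyl}
z_j\mapsto-\partial_{\zeta_j},\qquad\partial_{z_j}\mapsto\zeta_j .
\end{equation}

A \emph{Fr\'echet module} over one of these algebras is a Fr\'echet space $M$ on
which it acts by continuous operators; morphisms are continuous. The dual $M'$
is a module by the rule used for distributions: a coordinate acts by its
transpose, a partial derivative by the opposite of its transpose. By the open
mapping and Hahn-Banach theorems, the dual of an exact sequence of Fr\'echet
spaces is exact. Hence the transpose of a quasi-isomorphism is a
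quasi-isomorphism.

For commuting endomorphisms $a=(a_1,\dots,a_r)$ of $M$, let $\Kos(a;M)$ be the
Koszul complex, in degrees $0,\dots,r$. If $M$ is a complex we take the total
complex. The self-duality of Koszul complexes gives
\begin{equation}\label{kosdual}
\big(\Kos(\partial_{\bar z};M)[n]\big)'\simeq\Kos(\partial_{\bar z};M').
\end{equation}

\subsection{Review on Schwartz functions}

Let $V$ be $E$, $E^*$ or $E\times E^*$, and let $i:V\hookrightarrow\PP$ be its
projective compactification (in the last case, the product of the two). Call a
sheaf $G$ on $V$ \emph{constructible} if $i_!G$ is $\R$-constructible. The objects
of $\con(E)$ and $\con(E^*)$ are constructible. Put
\[
\Sw(G)=\Gamma(\PP;i_!G\wtens\mathcal C^\infty_\PP),\qquad\Sw(Z)=\Sw(\CC_Z).
\]
We use the following properties, from \cite[\S2]{KS96}.
\begin{itemize}
\item $\Sw$ is an exact functor with values in Fr\'echet $A(V)$-modules.
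\item For $\Omega$ open, $\Sw(\Omega)$ is the space of Schwartz functions on $V$
which vanish with all their derivatives outside $\Omega$. For
$\Omega_1\subset\Omega$ open,
$\Sw(\Omega\setminus\Omega_1)=\Sw(\Omega)/\Sw(\Omega_1)$.
\item Lebesgue measure identifies $\Sw(G)'$ with
$\Gamma(\PP;\tho(i_!G,\db_\PP))$.
\end{itemize}
We also use the real direct image theorem \cite[Theorems 3.5 and 4.4]{KS96},
whose second half goes back to \cite{Ka84}.

\begin{teo}\label{direct}
Let $f:Y\to X$ be a proper morphism of real analytic manifolds. There are
isomorphisms in $D^b(\D_X)$, functorial in $K\in D^b_{\R\text{-}c}(\CC_Y)$,
\begin{align*}
Rf_*\rh_{\D_Y}(\D_{Y\to X},K\wtens\mathcal C^\infty_Y)
&\simeq Rf_*K\wtens\mathcal C^\infty_X,\\
Rf_*\big(\D_{X\gets Y}\otimes^L_{\D_Y}\tho(K,\db_Y)\big)
&\simeq\tho(Rf_*K,\db_X).
\end{align*}
\end{teo}

Only the case of a projection is needed, where this is a de Rham theorem with
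parameters. For a bounded complex $K$ of constructible sheaves on $E\times E^*$,
let
\[
\DR_0(K)=\Kos(\partial_\zeta,\partial_{\bar\zeta};\Sw(K))
\]
be the complex of forms in $d\zeta,d\bar\zeta$ with coefficients in $\Sw(K)$.

\begin{cor}\label{derham}
There are $A(E)$-linear isomorphisms, functorial in $K$ in the derived category,
\[
H^k\DR_0(K)\simeq H^k\Sw(Rp_{1!}K),\qquad
H^k\big(\DR_0(K)'\big)\simeq H^k\big(\Sw(Rp_{1!}K)'\big).
\]
\end{cor}

\begin{proof}
Apply Theorem \ref{direct} to $i_!K$ and to the projection which extends $p_1$,
and take global sections. The left hand sides are computed by relative de Rham
complexes of soft sheaves, the second one shifted by $2n$. The functions
$(1+|z|^2)^{-1}$ and $(1+|\zeta|^2)^{-1}$ are analytic on the compactifications
and act invertibly on the spaces $\Sw(\cdot)$. After multiplication by their
powers, polynomial forms and polynomial differential operators extend
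analytically. So we may use the frame $d\zeta,d\bar\zeta$, which gives
$\DR_0(K)$ and $\DR_0(K)'$, and $\D_X$-linearity implies $A(E)$-linearity.
\end{proof}

\subsection{The sheaves $\db^t_{E_{\RP}}$ and $\CW_{E_{\RP}}$}

Both sheaves come from the functor $\Sw$, by a construction which we shall also
apply to other functors. Let $V$ be $E$ or $E^*$.

\begin{df}
A Fr\'echet functor on $V$ is a bounded complex $T$ of exact $\CC$-linear
functors from $\con(V)$ to Fr\'echet modules over a fixed Weyl algebra. We write
$T^t$ and $T^\w$ for the complexes of sheaves of modules on $V_{sa,\RP}$ given by
the termwise left exact functors
\[
T^t:G\mapsto T(G)',\qquad T^\w:G\mapsto T(\ho(G,\CC_V)).
\]
\end{df}

The sections of $\Sw^t$ on a cone $U$ are the distributions on $U$ which extend
to $\PP$, and those of $\Sw^\w$ form the space
$\Gamma(\PP;i_!H^0D'\CC_U\wtens\mathcal C^\infty_\PP)$. These are the definitions
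of $\db^t_{V_{\RP}}$ and $\CW_{V_{\RP}}$ in \cite{Pr11}. The complexes
$\OO^t_{E_{\RP}}$ and $\OO^\w_{E_{\RP}}$ are obtained from them by applying
$\rh_{D(\overline E)}(\CC[\bar z],\cdot)$. With the Koszul resolution of
$\CC[\bar z]$, this reads
\begin{equation}\label{defO}
\OO^t_{E_{\RP}}=\Kos(\partial_{\bar z};\db^t_{E_{\RP}}),\qquad
\OO^\w_{E_{\RP}}=\Kos(\partial_{\bar z};\CW_{E_{\RP}}).
\end{equation}

\begin{lem}\label{functors}
Let $T,T_1,T_2$ be Fr\'echet functors on $V$.
\begin{itemize}
\item[(i)] Functorially in $G\in\Dc(V)$ there are isomorphisms of modules
\[
\Ho(G,T^t)\simeq H^0(T(G)'),\qquad\Ho(G,T^\w)\simeq H^0T(D'G).
\]
\item[(ii)] A family of quasi-isomorphisms $T_1(\CC_U)\to T_2(\CC_U)$,
compatible with inclusions of cones, extends to a functorial quasi-isomorphism
$T_1(G)\to T_2(G)$. It induces quasi-isomorphisms $T_2^t\to T_1^t$ and
$T_1^\w\to T_2^\w$.
\end{itemize}
\end{lem}

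\begin{proof}
(i) By exactness and \eqref{dualstar}, the inductive system in \eqref{ext} is
constant with the stated value.

(ii) On each of the finitely many components of $U$, a morphism
$\CC_U\to\CC_{U_1}$ is zero or a multiple of an inclusion. The family therefore
commutes with all such morphisms, and extends to $\con(V)$ by taking cokernels of
presentations. The extension is continuous by the open mapping theorem, and star
resolutions show that it is a quasi-isomorphism. The induced maps on $T^t$ and
$T^\w$ are then quasi-isomorphisms on the sections over each cone.
\end{proof}

\subsection{A Poincar\'e lemma with exponential weight}

Fix $\eps=\pm1$ and set $\varphi=\eps\langle z,\zeta\rangle$ and $t=\re\,\varphi$.
Let $d$ be the exterior differential in the variables $\zeta,\bar\zeta$. For
$c\in\{0,1\}$ and $K$ constructible on $E\times E^*$, put
\[
\DR_c(K)=\Kos(\partial_\zeta+c\eps z,\partial_{\bar\zeta};\Sw(K)).
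\]
Its differential is $d_c=e^{-c\varphi}\circ d\circ e^{c\varphi}$. We let
$Q\in A(E)$ act on it as $e^{-c\varphi}Qe^{c\varphi}$, which commutes with $d_c$.
So $\partial_{z_j}$ acts as $\partial_{z_j}+c\eps\zeta_j$, and the other
generators act as usual. We obtain a Fr\'echet functor on $E^*$,
\[
L_\eps(G)=\DR_1(p_2^{-1}G).
\]
Given a cone $U\subset E^*$ and an interval $I$, we write $\Sw_I$ and $\DR_c(I)$
for the values of $\Sw$ and $\DR_c$ on the constant sheaf of
$(E\times U)\cap t^{-1}(I)$.

\begin{lem}\label{poincare}
The complex $\DR_1((0,\infty))$ is acyclic, and so is $\DR_c((-\infty,-1])$ for
$c=0,1$.
\end{lem}

\begin{proof}
For $\lambda>0$ let $m_\lambda(z,\zeta)=(z,\lambda\zeta)$ and
\[
\mu_\lambda=e^{-c\varphi}\circ m_\lambda^*\circ e^{c\varphi}
=e^{c(\lambda-1)\varphi}m_\lambda^*.
\]
Let $\iota$ be the contraction with the radial vector field of $E^*$. The operator
$\mu_\lambda$ commutes with $d_c$, and Cartan's formula gives
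$\lambda\partial_\lambda\mu_\lambda=(d_c\iota+\iota d_c)\mu_\lambda$. We use the
homotopies
\[
h_+=\int_0^1\iota\mu_\lambda\frac{d\lambda}{\lambda},\qquad
h_-=-\int_1^\infty\iota\mu_\lambda\frac{d\lambda}{\lambda}.
\]
They are zero on functions, and on $k$-forms $m_\lambda^*$ contributes a factor
$\lambda^k$. Hence, on differentiating under the integral sign, every derivative
of a coefficient of $h_\pm\omega$ is a finite sum of polynomials times integrals
\begin{equation}\label{integral}
\int e^{c(\lambda-1)\varphi(z,\zeta)}\,g(z,\lambda\zeta)\,\lambda^l\,d\lambda,
\end{equation}
where $l\ge0$ and $g$ is a derivative of a coefficient of $\omega$. Since $U$ is
a cone, these integrals vanish for $\zeta\notin U$. It remains to estimate them.
Put $\rho=(1+|z|^2+|\zeta|^2)^{1/2}$ and let $N$ be any positive even integer.

(i) Let $c=1$ and let $\omega$ have coefficients in $\Sw_{(0,\infty)}$. We
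integrate over $(0,1]$. The integrals vanish where $t\le0$. If $t>0$, the
distance from $(z,\zeta)$ to $\{t=0\}$ is at most
$t/\max(|z|,|\zeta|)\le\sqrt t$. The function $\rho^Ng$ is flat on $\{t=0\}$ and
has bounded derivatives of all orders, so Taylor's formula gives
$|g|\le C\min(t,1)^N\rho^{-N}$. Since $t\circ m_\lambda=\lambda t$ and
$\rho\circ m_\lambda\ge\lambda\rho$, the integrand in \eqref{integral} is at most
\[
C\,e^{-(1-\lambda)t}\min(t,1/\lambda)^N\,\rho^{-N}
\]
in modulus. The factor in front of $\rho^{-N}$ is at most $Ce^{-t/2}t^N$ for
$\lambda\le1/2$ and at most $C2^N$ for $\lambda\ge1/2$, so it is bounded. Thus
$h_+\omega$ has coefficients in $\Sw_{(0,\infty)}$. As $\omega$ vanishes on
$\{\zeta=0\}$, we have $\mu_\lambda\omega\to0$ pointwise for $\lambda\to0$.
Therefore $d_1h_++h_+d_1=\id$.

(ii) The set $\{t\le-1\}$ is the closure of $\{t<-1\}$, so $\Sw_{(-\infty,-1]}$
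is the space of restrictions to $\{t<-1\}$ of elements of $\Sw(E\times U)$. Let
$\omega$ have coefficients in $\Sw(E\times U)$. We integrate over $[1,\infty)$, at
points where $t<-1/2$. The exponential now has modulus at most $1$, and
$\rho\circ m_\lambda\ge\rho$. Since $t^{l+2}\rho^Ng$ is bounded, the integrand is
at most $C\lambda^{-2}\rho^{-N}$ in modulus.

Choose a smooth $\chi$, equal to $1$ on $(-\infty,-1]$ and supported in
$(-\infty,-1/2)$. By the estimate, $\chi(t)h_-\omega$ has coefficients in
$\Sw(E\times U)$. Its restriction to $\{t<-1\}$ depends only on that of $\omega$,
so $h_-$ acts on $\DR_c((-\infty,-1])$. On this set $\mu_\lambda\omega\to0$
pointwise for $\lambda\to\infty$. Therefore $d_ch_-+h_-d_c=\id$.
\end{proof}

\begin{prop}\label{exp}
Restriction to $\{t\le0\}$ followed by multiplication by $e^\varphi$ is an
$A(E)$-linear quasi-isomorphism, functorial in $G\in\con(E^*)$,
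\[
L_\eps(G)\to\DR_0\big((p_2^{-1}G)_{\{t\le0\}}\big).
\]
\end{prop}

\begin{proof}
By Lemma \ref{functors} (ii) we may take $G=\CC_U$. If $I$ is bounded above,
$e^\varphi$ acts on $\Sw_I$: multiply by $\psi(t)e^\varphi$, where $\psi$ is
smooth, equal to $1$ near $(-\infty,\sup I]$ and zero for large $t$. All the
derivatives of this function have polynomial growth. We get an $A(E)$-linear
morphism $e^\varphi:\DR_1(I)\to\DR_0(I)$. In the same way $e^{-\varphi}$ acts on
$\Sw_I$ if $I$ is bounded below. The map of the statement is the composite
\[
\DR_1(\R)\longrightarrow\DR_1((-\infty,0])
\xrightarrow{\ e^\varphi\ }\DR_0((-\infty,0]).
\]
The first arrow is onto, and its kernel $\DR_1((0,\infty))$ is acyclic by Lemma
\ref{poincare}. For the second, consider the exact sequences
\[
0\to\DR_c((-1,0])\to\DR_c((-\infty,0])\to\DR_c((-\infty,-1])\to0 .
\]
Multiplication by $e^\varphi$ maps the one with $c=1$ to the one with $c=0$. It is
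bijective on the left terms, because $(-1,0]$ is bounded. The right terms are
acyclic by Lemma \ref{poincare}.
\end{proof}

We can now compute the transforms of the two sheaves themselves, before imposing
the Cauchy-Riemann equations. From here on we leave $\eta^{-1}$ implicit.

\begin{prop}\label{real}
In the derived category of sheaves of $A(E)$-modules on $E^*_{sa}$,
\[
(\db^t_{E_{\RP}})^\wedge\simeq L_-^t[-2n],\qquad
(\CW_{E_{\RP}})^\wedge\simeq L_+^\w .
\]
\end{prop}

\begin{proof}
For $G\in\Dc(E)$ there are functorial $A(E)$-linear isomorphisms
\begin{align*}
\Ho(G^\wedge,L_-^t[-2n])&\simeq H^{-2n}\big(L_-(G^\wedge)'\big)
\simeq H^{-2n}\big(\Sw(\Phi_-(G^\wedge))'\big)\\
&\simeq H^0\big(\Sw(G)'\big)\simeq\Ho(G,\db^t_{E_{\RP}}),\\[1ex]
\Ho(G^\wedge,L_+^\w)&\simeq H^0L_+(D'(G^\wedge))
\simeq H^0\Sw\big(\Phi_+(D'(G^\wedge))\big)\\
&\simeq H^0\Sw(D'G)\simeq\Ho(G,\CW_{E_{\RP}}).
\end{align*}
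In each chain, the first and last steps are Lemma \ref{functors} (i), the second
is Proposition \ref{exp} with Corollary \ref{derham}, and the third is
\eqref{inversion}. Proposition \ref{criterion} gives the result.
\end{proof}

\subsection{The Cauchy-Riemann system}

Let $y=(y_1,\dots,y_n)$ be indeterminates. Give spaces of formal power series the
product topology, and define a Fr\'echet functor on $E^*$ by
\[
N_\eps(G)=\Kos\big(\partial_\zeta+\eps\partial_y,\partial_{\bar\zeta};
\Sw(G)[[y]]\big).
\]
Here $z_j\in D(E)$ acts as $\partial_{y_j}$, and $\partial_{z_j}$ acts as
$\eps\zeta_j-y_j$.

\begin{prop}\label{CR}
There are $D(E)$-linear quasi-isomorphisms, functorial in $G\in\con(E^*)$,
\[
\Kos(\partial_{\bar z};L_\eps(G))[n]\longrightarrow N_\eps(G)\longleftarrow
\Kos(\partial_{\bar\zeta};\Sw(G)),
\]
where on the right $z_j$ acts as $-\eps\partial_{\zeta_j}$ and $\partial_{z_j}$
acts as $\eps\zeta_j$.
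\end{prop}

\begin{proof}
Again we may take $G=\CC_U$. Put $M=\Sw(U)$, so that $\Sw(E\times U)$ is the
space of Schwartz functions on $E$ with values in $M$.

(i) The Fourier transform
\[
\hat f(y)=\int_Ee^{z\cdot y-\bar z\cdot\bar y}f(z),\qquad y\in\CC^n,
\]
taken with respect to Lebesgue measure, is an isomorphism onto the space
$\Sw(\CC^n;M)$ of $M$-valued Schwartz functions of $y$. It turns
$\partial_{\bar z_j}$, $z_j$, $\partial_{z_j}$ into $\bar y_j$, $\partial_{y_j}$,
$-y_j$. By Borel's lemma, which holds with values in a Fr\'echet space, the
Taylor expansion at $0$ gives an exact sequence
\[
0\to J\to\Sw(\CC^n;M)\to M[[y,\bar y]]\to0 .
\]
The functions $y_j/|y|^2$ act on the space $J$ of functions flat at $0$, and
$\sum_j\bar y_j\,y_j/|y|^2=1$. So $\Kos(\bar y;J)$ is acyclic. The sequence
$\bar y$ is regular on $M[[y,\bar y]]$, with quotient $M[[y]]$. Hence taking the
Taylor series of $\hat f$ modulo $\bar y$ is a quasi-isomorphism
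\[
\Kos(\partial_{\bar z};\Sw(E\times U))[n]\to M[[y]].
\]
It carries $\partial_\zeta+\eps z$ to $\partial_\zeta+\eps\partial_y$ and
$\partial_z+\eps\zeta$ to $\eps\zeta-y$, and it commutes with
$\partial_{\bar\zeta}$. Forming the Koszul complexes which define $L_\eps$ and
$N_\eps$, we get the first arrow.

(ii) The automorphism $\tau=\exp(-\eps\sum_jy_j\partial_{\zeta_j})$ of $M[[y]]$ is
the formal substitution of $\zeta-\eps y$ for $\zeta$. It commutes with
$\partial_{\bar\zeta}$ and satisfies
\[
(\partial_{\zeta_j}+\eps\partial_{y_j})\circ\tau=\tau\circ\eps\partial_{y_j}.
\]
The inclusion $M\to\Kos(\partial_y;M[[y]])$ is a quasi-isomorphism by the formal
Poincar\'e lemma. Composing it with $\tau$ we get the second arrow. It is
$D(E)$-linear, since for $f\in M$
\[
\partial_{y_j}\tau f=\tau(-\eps\partial_{\zeta_j}f),\qquad
(\eps\zeta_j-y_j)\tau f=\tau(\eps\zeta_jf).
\]
\end{proof}

\subsection{Laplace transform}

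As in \cite{Pr11}, $D(E^*_{sa})$ denotes the constant sheaf of rings on $E^*_{sa}$
associated with $D(E^*)$.

\begin{teo}\label{laplace}
With the identification \eqref{weyl}, the Laplace kernel gives isomorphisms in
the derived category of $D(E^*_{sa})$-modules
\[
\OO^{t\wedge}_{E_{\RP}}[n]\simeq\OO^t_{E^*_{\RP}},\qquad
\OO^{\w\wedge}_{E_{\RP}}[n]\simeq\OO^\w_{E^*_{\RP}}.
\]
\end{teo}

\begin{proof}
The functor $\wedge$ commutes $D(E)$-linearly with
$\Kos(\partial_{\bar z};\cdot)$. Indeed $\eta^{-1}$, $p_1^{-1}$ and $(\cdot)_{P'}$
are exact, and the Koszul complex of a complex of $p_{2!!}$-acyclic
$A(E)$-modules has $p_{2!!}$-acyclic terms.

(i) By \eqref{defO} and Proposition \ref{real}, and then by Proposition \ref{CR}
and Lemma \ref{functors} (ii),
\[
\OO^{\w\wedge}_{E_{\RP}}[n]\simeq\Kos(\partial_{\bar z};L_+^\w)[n]
\simeq\Kos(\partial_{\bar\zeta};\Sw^\w)=\OO^\w_{E^*_{\RP}}.
\]
For $\eps=1$ the action in Proposition \ref{CR} is \eqref{weyl}.

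(ii) In the tempered case,
\begin{align*}
\OO^{t\wedge}_{E_{\RP}}[n]&\simeq\Kos(\partial_{\bar z};L_-^t)[-n]\\
&\simeq\big(\Kos(\partial_{\bar z};L_-)[n]\big)^t[-n]\\
&\simeq\Kos(\partial_{\bar\zeta};\Sw)^t[-n]\\
&\simeq\Kos(\partial_{\bar\zeta};\Sw^t)=\OO^t_{E^*_{\RP}}.
\end{align*}
The first and third steps are justified as in (i), and the other two are
\eqref{kosdual}. For $\eps=-1$, the elements $z_j$ and $\partial_{z_j}$ act on
$\Kos(\partial_{\bar\zeta};\Sw)$ as $\partial_{\zeta_j}$ and $-\zeta_j$. On the
dual they act as the transposes of $\partial_{\zeta_j}$ and of $\zeta_j$, that is,
as the operators $-\partial_{\zeta_j}$ and $\zeta_j$ on distributions. This is
again \eqref{weyl}.
\end{proof}

\begin{oss}\rm
On convex cones the first isomorphism is the classical Laplace integral, up to a
normalizing constant. Let $U\subset E^*$ be a nonempty convex cone and
$\gamma\subset E$ its closed polar set, so that $\CC_\gamma^\wedge\simeq\CC_U$.
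Write $d\bar z$ and $d\zeta$ for the products of the $d\bar z_j$ and of the
$d\zeta_j$. Through Corollary \ref{derham}, a class in
$H^n(U;\OO^{t\wedge}_{E_{\RP}})$ is represented by $u\,d\bar z$, where $u$ is a
tempered distribution supported by $\gamma$, viewed on $E\times U$ as independent
of $\zeta$. Put $v=e^{-\langle z,\zeta\rangle}u$. By the transposes of
Propositions \ref{exp} and \ref{CR}, the image of this class is, up to a fixed
sign, the holomorphic function $g$ such that $v\,d\bar z$ and $g(\zeta)\,d\zeta$
are cohomologous in
\[
\Kos\big(\partial_{\bar z},\partial_\zeta+z,\partial_{\bar\zeta};
\Sw(E\times U)'\big).
\]

For $U=E^*$ and $u=\delta$, the class is nonzero and is killed by the $z_j$. So
$g$ is a constant $\kappa\ne0$, and $\delta\,d\bar z$ is cohomologous to
$\kappa\,d\zeta$ over every $U$. For general $u$, the derivatives of the partial
Fourier transform $\hat v(y,\zeta)$ have polynomial growth at infinity and at the
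boundary of $U$, by the usual estimate for Laplace transforms \cite{Vl79}.
Convolution with $v$ in the variable $z$ therefore acts on $\Sw(E\times U)'$. It
commutes with the differential, since $v$ is killed by $\partial_\zeta+z$ and
$\partial_{\bar\zeta}$. Applying it to the relation between $\delta\,d\bar z$ and
$\kappa\,d\zeta$ gives
\[
g(\zeta)=\kappa\int_Ee^{-\langle z,\zeta\rangle}u(z).
\]
\end{oss}

\end{document}
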